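\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newtheorem*{remark}{Remark}

\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}

\title{Injections of mapping class groups from finite actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Aramayona, Leininger and Souto that the mapping class group of every closed surface of genus at least two embeds in that of a closed surface of larger genus. The embedding comes from a point stabilizer for an action of the automorphism group of the surface group on a finite set. A second action, not needed for that proof, gives an explicit value for the larger genus.
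\end{abstract}

\section{Introduction}

For $g\ge 2$, write $\Sigma_g$ for the closed orientable surface of genus $g$ and $\Mod(\Sigma_g)$ for its extended mapping class group. Thus $\Mod(\Sigma_g)$ consists of the isotopy classes of all homeomorphisms of $\Sigma_g$, whether or not they preserve orientation.

Covering spaces are a standard source of injections between mapping class groups. Ivanov-McCarthy \cite{IM} obtained such injections from characteristic covers of surfaces with marked points, where a marked point serves to single out one lift of each homeomorphism. A closed surface offers no obvious way of choosing a lift. Aramayona-Leininger-Souto \cite{ALS} overcame this difficulty, and our purpose is to give a simpler proof of their result.

\begin{theorem}[Aramayona-Leininger-Souto]\label{main}
If $g\ge 2$, then $\Mod(\Sigma_g)$ is isomorphic to a subgroup of $\Mod(\Sigma_{g'})$ for some $g'>g$.
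\end{theorem}

The only earlier proofs known to us are the two variants in \cite{ALS}. Both look for a cover to which every homeomorphism lifts and which has no deck transformations. They first establish an exact sequence for lifted mapping classes, and then reduce the problem to finding a proper self-normalizing subgroup, with invariant conjugacy class, in a finite characteristic quotient of $\Gamma=\pi_1(\Sigma_g)$. One variant finds this subgroup by proving that the Sylow $2$-subgroups of every subdirect power of $S_3$ are self-normalizing. The other uses a lemma of Hall and the automorphisms of powers of $\mathrm{PSL}_2(\mathbb F_p)$.

We show that the deck group can be ignored. Any action of $\Aut(\Gamma)$ on a finite set, for which the inner automorphisms are transitive, gives an injection. The set of all Sylow $2$-subgroups of a finite characteristic quotient is an example, and the only thing to check is that it has more than one element. The exact sequence and the analysis of the finite groups are then unnecessary.

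Three ingredients are taken from \cite{ALS}: a quotient built from homomorphisms to $S_3$, the conjugacy of Sylow subgroups, and the uniqueness of roots as the reason for injectivity. Passing to a point stabilizer is the classical Frattini argument. Bridson-Vogtmann \cite[Proposition 2.5]{BV} restrict automorphisms in a similar way in order to embed a finite index subgroup of $\Out(F_k)$ in $\Out(F_m)$.

The covers in \cite{ALS} come with doubly exponential bounds on their degree, and Question 1 of that paper asks how small the degree can be. Since our criterion places no condition on deck transformations, it can also be applied to regular covers. This leads to a much smaller bound.

\begin{theorem}\label{explicit}
If $g\ge 2$ and $n\ge 2$ is coprime to $2g-2$, then $\Mod(\Sigma_g)$ is isomorphic to a subgroup of $\Mod(\Sigma_{g'})$ for $g'=n^{2g}(g-1)+1$.
\end{theorem}

For example, $\Mod(\Sigma_2)$ embeds in $\Mod(\Sigma_{82})$. Theorem \ref{explicit} is the surface analogue of results of Bogopol'skii-Puga \cite{BP} and Bridson-Vogtmann \cite{BV} on free groups; see Marchand \cite{Marchand} for free products. We have not seen it stated, but it is closely related to the cocycle of Earle \cite{Earle} and Morita \cite{MoritaJac}. Our proof is modelled on Morita's description of that cocycle as the determinant of the Magnus representation \cite{MoritaSurvey}, although it uses no result from these papers.
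\bigskip

The note is arranged as follows. Section \ref{sec:actions} contains the criterion (Proposition \ref{criterion}), and Section \ref{sec:main} deduces Theorem \ref{main} from it. These two sections are the whole proof. Section \ref{sec:another} is a supplement, in which we prove Theorem \ref{explicit}.

\section{Homomorphisms from finite actions}\label{sec:actions}

From now on we fix $g\ge 2$ and set
\[\Gamma=\pi_1(\Sigma_g)=\langle a_1,b_1,\dots,a_g,b_g \mid [a_1,b_1]\cdots[a_g,b_g]\rangle .\]
For $\gamma\in\Gamma$, we denote by $c_\gamma$ the inner automorphism $\eta\mapsto\gamma\eta\gamma^{-1}$. We need three classical facts, all of which are also used in \cite{ALS}.
\begin{enumerate}
\item[(i)] A subgroup of finite index $d$ in $\Gamma$ is isomorphic to $\pi_1(\Sigma_{g'})$, where $g'=d(g-1)+1$. This follows from the multiplicativity of the Euler characteristic under covers.
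\item[(ii)] If $\alpha,\beta\in\Gamma$ satisfy $\alpha^m=\beta^m$ for some $m\ge 1$, then $\alpha=\beta$. Indeed, the non-trivial elements of $\Gamma$ act on the hyperbolic plane as translations. The $m$-th power of a translation is the translation with the same oriented axis and $m$ times the length.
\item[(iii)] (Dehn-Nielsen-Baer, \cite[Theorem 8.1]{FM}.) For every $h\ge 2$, the action on the fundamental group gives an isomorphism $\Mod(\Sigma_h)\cong\Out(\pi_1(\Sigma_h))$.
\end{enumerate}

\begin{proposition}\label{criterion}
Suppose that $\Aut(\Gamma)$ acts on a finite set $X$ with $d\ge 1$ elements, and that $\Inn(\Gamma)$ is transitive on $X$. Then $\Mod(\Sigma_g)$ embeds in $\Mod(\Sigma_{g'})$ for $g'=d(g-1)+1$.
\end{proposition}

\begin{proof}
Let $B<\Aut(\Gamma)$ be the stabilizer of a point $x\in X$, and put
\[\Lambda=\{\gamma\in\Gamma \mid c_\gamma\in B\}.\]
By transitivity, $\Lambda$ has index $d$ in $\Gamma$. Since $c_{f(\gamma)}=fc_\gamma f^{-1}$, every $f\in B$ satisfies $f(\Lambda)=\Lambda$. We therefore have two homomorphisms
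\[\Out(\Gamma)\xleftarrow{\ p\ }B\xrightarrow{\ q\ }\Out(\Lambda),
\qquad p(f)=[f],\quad q(f)=[f|_\Lambda].\]

The map $p$ is surjective. Indeed, given $f\in\Aut(\Gamma)$, transitivity provides $\gamma\in\Gamma$ such that $c_\gamma f$ fixes $x$, and then $p(c_\gamma f)=[f]$.

The two maps have the same kernel. By the definition of $\Lambda$, we have $\ker p=\{c_\lambda\mid\lambda\in\Lambda\}\subset\ker q$. Conversely, if $f\in\ker q$, then $f$ agrees on $\Lambda$ with $c_\lambda$ for some $\lambda\in\Lambda$. Every $\gamma\in\Gamma$ has a positive power $\gamma^m$ in $\Lambda$, so that $f(\gamma)^m=c_\lambda(\gamma)^m$. By (ii), $f=c_\lambda$.

Hence $\Out(\Gamma)\cong B/\ker p=B/\ker q$ embeds in $\Out(\Lambda)$. By (i) and (iii), this is an embedding of $\Mod(\Sigma_g)$ in $\Mod(\Sigma_{g'})$.
\end{proof}

\section{Closed surfaces}\label{sec:main}

It remains to exhibit one action as in Proposition \ref{criterion} with $d>1$.

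\begin{named}{Theorem \ref{main}}
If $g\ge 2$, then $\Mod(\Sigma_g)$ is isomorphic to a subgroup of $\Mod(\Sigma_{g'})$ for some $g'>g$.
\end{named}

\begin{proof}
Let $N$ be the intersection of the kernels of the finitely many homomorphisms from $\Gamma$ to the symmetric group $S_3$. This is a characteristic subgroup of finite index. So $\Aut(\Gamma)$ acts on the finite group $G=\Gamma/N$, and hence on the set $X$ of its Sylow $2$-subgroups. These are all conjugate by Sylow's theorem, which means that $\Inn(\Gamma)$ is transitive on $X$.

The group $G$ maps onto $S_3$: send $a_1$ to $(12)$, $a_2$ to $(123)$, and the other generators to the identity. If $G$ had only one Sylow $2$-subgroup, its image would be a normal Sylow $2$-subgroup of $S_3$, and there is none. Thus $|X|>1$, and Proposition \ref{criterion} gives an embedding with $g'=|X|(g-1)+1>g$.
\end{proof}

\begin{remark}
The same argument embeds $\Out(\Gamma)$ in $\Out(\Lambda)$, for a proper finite index subgroup $\Lambda$, whenever $\Gamma$ is a finitely generated group with unique roots and a non-nilpotent finite quotient $Q$. One replaces $S_3$ by $Q$, and $2$ by a prime for which the Sylow subgroups of $Q$ are not normal.
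\end{remark}

\section{Another finite action}\label{sec:another}

We turn to Theorem \ref{explicit}, for which we need a smaller set $X$. The idea is that an inner automorphism acts as a scalar on the homology of the universal abelian cover. It therefore acts on determinants by a power of that scalar.

Let $\Gamma'$ be the commutator subgroup of $\Gamma$, and write $H=\Gamma/\Gamma'\cong\mathbb Z^{2g}$ multiplicatively. The group ring $R=\mathbb F_2[H]$ is a ring of Laurent polynomials over $\mathbb F_2$. In particular, it is a Noetherian unique factorization domain whose group of units is $H$. Conjugation makes
\[M=H_1(\Gamma';\mathbb F_2)\]
into an $R$-module. Set $r=2g-2$, and call an alternating $R$-multilinear form $\omega:M^r\to R$ {\em primitive} if no irreducible element of $R$ divides all of its values. Let $\Omega$ be the set of primitive forms.

\begin{lemma}\label{forms}
The set $\Omega$ is non-empty, and $H$ acts simply transitively on it by multiplication.
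\end{lemma}

\begin{proof}
Lift the standard cell structure of $\Sigma_g$ to the cover corresponding to $\Gamma'$. Then $M$ is the middle homology of the cellular chain complex
\[R\xrightarrow{\ \partial_2\ }R^{2g}\xrightarrow{\ \partial_1\ }R,\]
and so it is finitely generated. Neither map is zero: the edge over $a_1$ has boundary $a_1-1$, and it appears with coefficient $1-b_1$ in the boundary of the $2$-cell. Let $K$ be the field of fractions of $R$. Since tensoring with $K$ is exact, $M\otimes_RK$ has dimension $2g-2=r$. Consequently, the alternating $R$-multilinear forms $M^r\to K$ make up a one-dimensional vector space over $K$.

Take a non-zero form in this space. All of its values are $R$-linear combinations of its finitely many values on tuples of generators of $M$. Clearing the denominators of these, and then dividing by their greatest common divisor, we obtain some $\omega\in\Omega$.

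Any $\omega'\in\Omega$ satisfies $s\omega'=t\omega$ for some non-zero coprime $s,t\in R$. An irreducible factor of $s$ would divide every value of $\omega$, and an irreducible factor of $t$ would divide every value of $\omega'$. Hence $s$ and $t$ are units, and $\omega'\in H\omega$. The action is free because $R$ is a domain and $\omega\neq 0$.
\end{proof}

\begin{named}{Theorem \ref{explicit}}
If $g\ge 2$ and $n\ge 2$ is coprime to $2g-2$, then $\Mod(\Sigma_g)$ is isomorphic to a subgroup of $\Mod(\Sigma_{g'})$ for $g'=n^{2g}(g-1)+1$.
\end{named}

\begin{proof}
Each $f\in\Aut(\Gamma)$ induces automorphisms of the ring $R$ and of the abelian group $M$. We denote both by $f_*$; they satisfy $f_*(sv)=f_*(s)f_*(v)$ for $s\in R$ and $v\in M$. It follows that $\Aut(\Gamma)$ acts on $\Omega$ by
\[(f\cdot\omega)(v_1,\dots,v_r)=f_*\big(\omega(f_*^{-1}v_1,\dots,f_*^{-1}v_r)\big),\]
and that $f\cdot(h\omega)=f_*(h)(f\cdot\omega)$ for $h\in H$. The subgroup $H^n$ of $n$-th powers is characteristic in $H$, so the action descends to the set $X=\Omega/H^n$ of its orbits. By Lemma \ref{forms}, $H/H^n$ acts simply transitively on $X$. In particular, $|X|=n^{2g}$.

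Suppose that $\gamma\in\Gamma$ has image $h\in H$. Then $c_\gamma$ acts trivially on $R$ and as multiplication by $h$ on $M$, whence
\[c_\gamma\cdot\omega=h^{-r}\omega .\]
As $r$ is coprime to $n$, the map $h\mapsto h^{-r}$ is a bijection of $H/H^n$. Therefore $\Inn(\Gamma)$ is transitive on $X$, and Proposition \ref{criterion} applies with $d=n^{2g}$.
\end{proof}

For the free group $F_k$ with $k\ge 2$, the chain complex is $R^k\to R$, so that $r=k-1$. The same proof then embeds $\Out(F_k)$ in $\Out(F_m)$ for $m=n^k(k-1)+1$ and $n$ coprime to $k-1$. This is \cite[Corollary A]{BV}, which is proved there by checking the relations in a presentation of $\Out(F_k)$.

In Theorem \ref{explicit} one can always take $n=2g-1$, and one can take $n=3$ unless $g\equiv 1\pmod 3$. By Chebyshev's estimate, the least prime not dividing $2g-2$ is $O(\log g)$, which gives $g'\le e^{O(g\log\log g)}$ as $g\to\infty$. In the other direction, Aramayona-Souto \cite{AS} rule out $g<g'\le 2g-2$ when $g\ge 6$. The gap between these bounds suggests the following.

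\begin{question}
Can $g'$ in Theorem \ref{main} be bounded by a polynomial in $g$?
\end{question}

\end{document}
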